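\documentclass[11pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
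\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Asc}[1]{[#1]_{A_\infty}^{\mathrm{sc}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cz}{Calder\'on--Zygmund\ }

\begin{document}

\title[A short proof of convex body domination]{A short proof of convex body domination and of the $A_2$-$A_\infty$ estimate with matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B35}
\keywords{Convex body domination, sparse families, matrix weights}

\begin{abstract}
We give short proofs of the theorems of Nazarov, Petermichl, Treil and Volberg on pointwise convex body domination and on the two weight estimate
\[
\|W^{1/2}TV^{1/2}\|_{L^2\to L^2}^2\le C\,[V,W]_{\bA_2}\Asc{V}\Asc{W}
\]
for \cz operators with Dini kernels, Haar shifts and paraproducts.

The sparse family is selected in one pass, as in the Vitali covering lemma, with no stopping time and no recursive inequality. The weighted estimate then follows from the Cauchy--Schwarz inequality, with no reverse H\"older inequality and no Carleson embedding theorem.
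\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{description}
\item[$\F$] the field of scalars, $\R$ or $\C$;
\item[$|\cdot|$] Euclidean norm of a vector, operator norm of a matrix, or Lebesgue measure of a set;
\item[$Q$, $\ell(Q)$, $aQ$] a half-open cube in $\R^N$ with sides parallel to the axes, its side length, and the concentric cube of side $a\ell(Q)$;
\item[$\cD(Q)$, $\wh Q$] the dyadic subcubes of $Q$ (including $Q$), and the dyadic parent of $Q$;
\item[$\la f\ra_Q$, $w(Q)$] the average $|Q|^{-1}\int_Q f$ and the integral $\int_Q w$;
\item[$f_e$] the scalar function $x\mapsto (f(x),e)$, where $f$ is $\F^d$-valued and $e\in\F^d$;
\item[$M$, $M_Q$] maximal functions: $Mh(x)$ is the supremum of $\la|h|\ra_R$ over all cubes $R\ni x$, and in $M_Qh(x)$ only $R\in\cD(Q)$ are allowed.
\end{description}

\section{Background, definitions and results}

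The purpose of this note is to simplify the proofs of the main results of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}. All the theorems below are theirs.

A \emph{matrix weight} is a locally integrable function $W$ on $\R^N$ whose values are positive semidefinite $d\times d$ matrices over $\F$. It generates the scalar weights $w_e=(We,e)=|W^{1/2}e|^2$, $e\in\F^d$. For a scalar weight $w$, let $[w]_{A_\infty}$ be the least constant $A$ such that $\int_Q M_Qw\le A\,w(Q)$ for all cubes $Q$. For matrix weights $V$, $W$ put
\[
[V,W]_{\bA_2}:=\sup_Q\bigl|\la V\ra_Q^{1/2}\la W\ra_Q^{1/2}\bigr|^2,
\qquad
\Asc{W}:=\sup_{e\in\F^d}[w_e]_{A_\infty},
\]
and, if $W$ is invertible a.e., $[W]_{\bA_2}:=[W^{-1},W]_{\bA_2}$. Restricting $Q$ to a dyadic lattice $\cD$ gives the \emph{dyadic} characteristics.

A \emph{\cz operator with Dini kernel} is a bounded linear operator $T$ on $L^2(\R^N;\F)$ such that $Th(x)=\int K(x,y)h(y)\dd y$ for compactly supported $h$ and a.e.\ $x\notin\supp h$. Here $|K(x,y)|\le C|x-y|^{-N}$, and for $|x-z|\le|z-y|/2$
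\begin{equation}
\label{smooth}
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le\omega\Bigl(\frac{|x-z|}{|z-y|}\Bigr)|z-y|^{-N},
\end{equation}
where $\omega$ is increasing and $\int_0^1\omega(t)\dd t/t<\infty$. By the classical \cz theorem \cite[Ch.~I]{St}, $T$ extends to a bounded operator $L^1\to L^{1,\infty}$. This and the weak type $(1,1)$ of $M$ are the only results of harmonic analysis that we need for Theorem \ref{t:CZ} and for the domination behind it. Operators act on vector-valued functions coordinatewise.

\begin{thm}
\label{t:CZ}
Let $T$ be a \cz operator with Dini kernel. Then for all matrix weights $V$, $W$ with finite characteristics
\begin{equation}
\label{main}
\|W^{1/2}TV^{1/2}\|_{L^2\to L^2}^2\le C\,[V,W]_{\bA_2}\Asc{V}\Asc{W},
\end{equation}
where $C=C(T,N,d)$.
\end{thm}

\begin{thm}
\label{t:HS}
If $T$ is a big Haar shift or a bounded paraproduct with respect to a lattice $\cD$ \textup{(}see Section \ref{s:shifts}\textup{)}, then \eqref{main} holds with the dyadic characteristics.
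\end{thm}

\begin{rem}
Taking $V=W^{-1}$ and using Lemma \ref{l:A2} we get $\|T\|_{L^2(W)\to L^2(W)}\le C[W]_{\bA_2}^{3/2}$. For the Hilbert transform, boundedness is due to Treil and Volberg \cite{TV}, and the bound with an extra logarithm to Bickel, Petermichl and Wick \cite{BPW}. The exponent $3/2$ is now known to be sharp \cite{DPTV}.
\end{rem}

Both theorems come from \emph{convex body domination}, the central result of \cite{NPTV}. Let
\[
\lla f\rra_Q:=\bigl\{\la\f f\ra_Q:\ \f\in L^\infty(Q;\F),\ \|\f\|_\infty\le1\bigr\},
\qquad
\bL_\cS f:=\sum_{Q\in\cS}\lla f\rra_Q\1_Q ,
\]
with Minkowski addition. Then for every compactly supported $f\in L^1(\R^N;\F^d)$ there is a sparse family $\cS$ such that
\begin{equation}
\label{dom}
Tf(x)\in C\,\bL_\cS f(x)\qquad\text{a.e.\ on }\R^N.
\end{equation}
The precise statements are Theorems \ref{t:domCZ} and \ref{t:domHS}.

In \cite{NPTV}, the inclusion \eqref{dom} is obtained by running the stopping time argument of Lacey \cite{La} and Lerner \cite{Le} along the axes of a John ellipsoid. Both ingredients have since been improved. Lerner and Ombrosi \cite{LO} removed maximal truncations from the scalar argument, by comparing the localizations of $Tf$ to two nested cubes at a single point where both are small. For operator-free stopping principles see \cite{LLO} and \cite[Section 5]{DP}; Di Plinio observes there that the stopping cubes depend only on the exceptional sets. The passage to vectors was put in abstract form by Hyt\"onen \cite{Hy}. Recently Laukkarinen and Lorist \cite{LL} showed that a scalar sparse bound for a bilinear form implies the convex body bound for that form, and they replaced John ellipsoids by Auerbach bases.

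The shortest route to \eqref{dom} that we can assemble from these papers is the argument of \cite{LO} in an Auerbach basis. It requires a \cz decomposition of an exceptional set, the differentiation theorem to cover that set, a recursive inequality, and its iteration. To get from \eqref{dom} to \eqref{main}, both \cite{NPTV} and the later proof in \cite{CIM} use the sharp reverse H\"older inequality \cite{HPR}, followed by a maximal or Carleson embedding theorem with an exponent that depends on the weight.

We keep the one point comparison of \cite{LO} and the Auerbach bases of \cite{LL}. The steps listed in the last paragraph are replaced by two observations, which we have not seen used for this purpose.

\begin{enumerate}
\item Each dyadic cube has a large \emph{good set}, on which the localized operator is small. Go through the cubes from large to small, and keep a cube if its good set misses the good sets of those already kept. The resulting family is sparse by definition, and its maximality gives the domination (Lemmas \ref{l:select} and \ref{l:main}).

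\item Let $n_Q(x)$ count the cubes of the family that contain $x$ and lie in $Q$. The $A_\infty$ condition bounds the first two moments of $n_Q$. The Cauchy--Schwarz inequality with the factor $B+n_Q$ then reduces the weighted estimate to $\sum_{j\ge1}(B+j)^{-2}\le1/B$ (Lemma \ref{l:embed}).
\end{enumerate}

Scalar sparse domination is not assumed; it is the case $d=1$ of what we prove.

\section{Sparse families and convex body averages}

\subsection{Which families do we use?}

\begin{df}
A family $\cS$ of cubes is \emph{$\eta$-sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge\eta|Q|$. It is \emph{nested} if, whenever two of its cubes intersect, one is a dyadic subcube of the other.
\end{df}

The following form of the three lattice theorem \cite[Theorem 3.1]{LN} is needed only for Theorem \ref{t:CZ}.

\begin{lm}
\label{l:three}
The family $\{3Q:Q\in\cD(Q_0)\}$ is a union of $3^N$ nested families.
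\end{lm}

\begin{proof}
We may take $Q_0=[0,1)^N$. Each $3Q$ has the form $2^{-k}(a+[0,3)^N)$ with $k\ge0$, $a\in\Z^N$. Give every cube of this form the color $(-1)^ka \bmod 3$. Distinct cubes of the same size and color are disjoint. Bisection replaces $(k,a)$ by $(k+1,2a+3\delta)$, $\delta\in\{0,1\}^N$, and so preserves the color. Hence, if two cubes of one color intersect, the smaller one coincides with a dyadic subcube of the larger one.
\end{proof}

\subsection{How to select a sparse family}

\begin{lm}
\label{l:select}
Let $\theta>0$, and for each $Q\in\cD(Q_0)$ let $G_Q\subset Q$ be a compact set with $|G_Q|\ge\theta|Q|$. There is a family $\cG\subset\cD(Q_0)$, containing $Q_0$, such that
\begin{enumerate}
\item the sets $G_Q$, $Q\in\cG$, are pairwise disjoint, so $\cG$ is $\theta$-sparse;
\item for every $P\in\cD(Q_0)$ there is $R\in\cG$ with $R\supset P$ and $G_R\cap G_P\ne\varnothing$;
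\item almost every $x\in Q_0$ lies in only finitely many cubes of $\cG$, and in the set $G_R$ of one of them.
\end{enumerate}
\end{lm}

\begin{proof}
Going down the generations, put $P$ in $\cG$ if and only if $G_P\cap G_R=\varnothing$ for all $R\in\cG$ with $R\supsetneq P$. Then (i) and (ii) are immediate (take $R=P$ in (ii) if $P\in\cG$).

By (i), $\sum_{Q\in\cG}|Q|\le|Q_0|/\theta$, so almost every $x\in Q_0$ lies in only finitely many $R\in\cG$. The union of their sets $G_R$ is closed, and by (ii) it meets every dyadic cube containing $x$. Therefore it contains $x$.
\end{proof}

\subsection{When is a vector in a sum of averages?}

Convex bodies enter the proof only through the following standard fact.

\begin{lm}
\label{l:sep}
Let $f\in L^1(\R^N;\F^d)$, $v\in\F^d$, and let $Q_1,\dots,Q_n$ be cubes. If $|(v,e)|\le\sum_j\la|f_e|\ra_{Q_j}$ for all $e\in\F^d$, then $v\in\sum_j\lla f\rra_{Q_j}$.
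\end{lm}

\begin{proof}
The set $\lla f\rra_Q$ is convex and compact, as a weak* continuous linear image of the unit ball of $L^\infty$. The maximum of $\operatorname{Re}(\cdot,e)$ on it is $\la|f_e|\ra_Q$. So no hyperplane strictly separates $v$ from the compact convex set $\sum_j\lla f\rra_{Q_j}$.
\end{proof}

We always prove \eqref{dom} by placing $Tf(x)$ in a finite subsum of $C\,\bL_\cS f(x)$. This suffices, since every $\lla f\rra_Q$ contains $0$.

\subsubsection{Auerbach bases}

To treat all directions $e$ at once we use Auerbach's lemma, with its usual proof.

\begin{lm}
\label{l:Auer}
For any seminorm $\rho$ on $\F^d$ there is a basis $e_1,\dots,e_d$ such that $|a_i|\rho(e_i)\le\rho(e)$ for all $i$ and all $e=\sum_ja_je_j$.
\end{lm}

\begin{proof}
If $\rho$ is a norm, maximize $|\det(e_1,\dots,e_d)|$ subject to $\rho(e_j)=1$ for all $j$. Replacing $e_i$ by $e/\rho(e)$ multiplies the determinant by $a_i/\rho(e)$, so $|a_i|\le\rho(e)$. In general, do this in a complement of the subspace $\{\rho=0\}$, and add any basis of that subspace.
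\end{proof}

\section{Domination of vector-valued singular integrals}

The main step is Lemma \ref{l:main}. The later subsections check its hypotheses and add the large cubes needed outside $Q_0$.

\subsection{From good sets to domination}

Fix a cube $Q_0$. Let $Q^*=3Q$ for all $Q$ (the \cz case), or $Q^*=Q$ for all $Q$ (the dyadic case). Let $K$ be a kernel that is bounded on $Q\times(\R^N\setminus Q^*)$ for each $Q\in\cD(Q_0)$. For $h\in L^1$ and \emph{every} $x\in Q$ set
\[
U_Qh(x):=\int_{\R^N\setminus Q^*}K(x,y)h(y)\dd y .
\]

\begin{lm}
\label{l:main}
Let $T:L^1\to L^{1,\infty}$ be a bounded linear operator. Suppose that for all scalar $h\in L^1$ and $Q\in\cD(Q_0)$ we have $T(h\1_{\R^N\setminus Q^*})=U_Qh$ a.e.\ on $Q$ and, if $Q\ne Q_0$,
\begin{equation}
\label{osc}
|U_Qh(x)-U_{\wh Q}h(z)|\le C_1Mh(z)\qquad\text{for all }x\in Q,\ z\in\wh Q .
\end{equation}

Let $0<\theta<1$, and let $f\in L^1(\R^N;\F^d)$ vanish outside $Q_0^*$. Then there is a $\theta$-sparse family $\cG\subset\cD(Q_0)$, containing $Q_0$, such that for a.e.\ $x\in Q_0$
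\begin{equation}
\label{local}
|(Tf(x),e)|\le C\sum_{Q\in\cG:\,x\in Q}\la|f_e|\ra_{Q^*}\qquad\text{for all }e\in\F^d ,
\end{equation}
and the sum has finitely many terms. The constant $C$ depends only on $N$, $d$, $\theta$, $C_1$ and $\|T\|_{L^1\to L^{1,\infty}}$.
\end{lm}

\begin{proof}
Fix an everywhere finite representative of $Tf$, and define $F_Q:=Tf-U_Qf$ on $Q$. Then $F_Q=T(f\1_{Q^*})$ a.e.\ on $Q$, and $F_{Q_0}=Tf$.

\emph{Good sets.} We claim that, with $\lambda$ independent of $Q$ and $f$, each $Q\in\cD(Q_0)$ contains a compact set $G_Q$ such that $|G_Q|\ge\theta|Q|$ and
\begin{equation}
\label{good}
|(F_Q(z),e)|+M(f_e\1_{Q^*})(z)\le\lambda\la|f_e|\ra_{Q^*}\qquad\text{for all }z\in G_Q,\ e\in\F^d .
\end{equation}
Denote the left side by $\Phi_z(e)$, and let $e_1,\dots,e_d$ be an Auerbach basis for the seminorm $\rho(e)=\la|f_e|\ra_{Q^*}$. By the weak type of $T$ and $M$, for each $i$ the set of $z\in Q$ with $\Phi_z(e_i)>t\rho(e_i)$ has measure at most $C_0|Q|/t$ (it is null if $\rho(e_i)=0$). Take $t=2dC_0/(1-\theta)$. The points of $Q$ outside these $d$ sets form a set of measure greater than $\theta|Q|$, and we let $G_Q$ be a compact subset of it with $|G_Q|\ge\theta|Q|$. For $z\in G_Q$ and $e=\sum_i a_ie_i$,
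\[
\Phi_z(e)\le\sum_i|a_i|\Phi_z(e_i)\le t\sum_i|a_i|\rho(e_i)\le td\,\rho(e),
\]
which is \eqref{good} with $\lambda=td$.

\emph{Comparison at one point.} Let $Q$, its parent $P=\wh Q$ and a cube $R\supset P$ belong to $\cD(Q_0)$, and suppose that there is a point $z\in G_P\cap G_R$. Fix $x\in Q$ and $e\in\F^d$, and put $h=f_e\1_{R^*}$. Since $Q^*\subset P^*\subset R^*$,
\[
(F_R(x)-F_Q(x),e)=U_Qh(x),\qquad (F_R(z)-F_P(z),e)=U_Ph(z).
\]
By \eqref{good} for $P$ we have $|(F_P(z),e)|\le\lambda\la|f_e|\ra_{P^*}\le\lambda Mh(z)$. So by \eqref{osc}, and then by \eqref{good} for $R$,
\begin{equation}
\label{link}
|(F_R(x)-F_Q(x),e)|\le|(F_R(z),e)|+(\lambda+C_1)Mh(z)\le C\la|f_e|\ra_{R^*},
\end{equation}
where $C=\lambda(1+\lambda+C_1)$.

\emph{Summation.} Let $\cG$ be given by Lemma \ref{l:select}, and let $x$ be as in part (iii) of that lemma, so that $x\in G_{R_1}$ for some $R_1\in\cG$. As long as $R_j\ne Q_0$, part (ii) gives $R_{j+1}\in\cG$ such that $R_{j+1}\supset\wh R_j$ and $G_{R_{j+1}}\cap G_{\wh R_j}\ne\varnothing$. The cubes strictly increase, so $R_n=Q_0$ for some $n$, and
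\[
Tf(x)=F_{R_1}(x)+\sum_{j=1}^{n-1}\bigl(F_{R_{j+1}}(x)-F_{R_j}(x)\bigr).
\]
Pair this with $e$, and apply \eqref{good} to the first term and \eqref{link} to the others.
\end{proof}

\subsection{\cz operators}

\begin{thm}
\label{t:domCZ}
Let $T$ be a \cz operator with Dini kernel. For every compactly supported $f\in L^1(\R^N;\F^d)$ there is a $3^{-N}/2$-sparse family $\cS$ for which \eqref{dom} holds with $C=C(T,N,d)$.
\end{thm}

\subsubsection{The hypotheses of Lemma \ref{l:main} hold with $Q^*=3Q$}
\label{s:check}

The kernel is bounded on $Q\times(\R^N\setminus3Q)$, so the identity $T(h\1_{\R^N\setminus3Q})=U_Qh$ a.e.\ on $Q$ extends from bounded compactly supported $h$ to all $h\in L^1$.

The proof of \eqref{osc} is the usual summation over annuli. Let $s=\sqrt N\ell(\wh Q)$, so that $|x-z|\le s$, and let $B_k$ be the closed ball with center $z$ and radius $2^ks$. Then $3Q\subset3\wh Q\subset B_1$. By the size condition, the integrals over $B_1$ in $U_Qh(x)$ and $U_{\wh Q}h(z)$ are both bounded by $Cs^{-N}\int_{B_1}|h|$. Outside $B_1$ we can use \eqref{smooth}. Hence
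\[
|U_Qh(x)-U_{\wh Q}h(z)|\le\frac{C}{s^{N}}\int_{B_1}|h|+\sum_{k\ge1}\frac{\omega(2^{-k})}{(2^ks)^N}\int_{B_{k+1}}|h|\le C_1Mh(z),
\]
because $\sum_{k\ge1}\omega(2^{-k})\le(\ln2)^{-1}\int_0^1\omega(t)\dd t/t$.

\subsubsection{Proof of Theorem \ref{t:domCZ}}

Choose $Q_0$ with $\supp f\subset\frac13Q_0$, take $\cG$ from Lemma \ref{l:main} with $\theta=1/2$, and put
\[
\cS=\{3Q:Q\in\cG\}\cup\{3^nQ_0:n\ge2\}.
\]
The sets $E_Q\subset Q_0$, $Q\in\cG$, together with the sets $3^nQ_0\setminus3^{n-1}Q_0$, $n\ge2$, show that $\cS$ is $3^{-N}/2$-sparse.

On $Q_0$, the inclusion \eqref{dom} follows from \eqref{local} and Lemma \ref{l:sep}. If $x\in3^nQ_0\setminus3^{n-1}Q_0$ with $n\ge1$, then $|x-y|\ge3^{n-2}\ell(Q_0)$ for $y\in\supp f$, so $|K(x,y)|\le C|3^nQ_0|^{-1}$. Thus $Tf(x)\in C\lla f\rra_{3^nQ_0}$ for almost all such $x$, by the definition of the average. Finally, $3^nQ_0\in\cS$ for all $n\ge1$, since $Q_0\in\cG$. \hfill\qed

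\subsection{Haar shifts and paraproducts}
\label{s:shifts}

Fix a dyadic lattice $\cD$, and write $\ch^kR$ for the cubes lying $k$ generations below $R$. Following \cite{NPTV}, a \emph{generalized big Haar shift} of complexity $r$ is an $L^2$-bounded sum $T=\sum_{R\in\cD}T_R$ of integral operators with the following kernels: $K_R$ vanishes outside $R\times R$, $|K_R|\le|R|^{-1}$, and $K_R$ is constant on $R'\times R''$ for all $R',R''\in\ch^{r+1}R$. The shift is \emph{$r$-separated} if all generations with nonzero terms are congruent modulo $r+1$.

Big Haar shifts are those for which the $T_R$ and their adjoints annihilate constants; we do not need this condition. A bounded paraproduct
\[
\Pi h=\sum_{R\in\cD}\la h\ra_R\sum_{R'\in\ch^rR}\Delta_{R'}b,
\]
where the $\Delta_{R'}$ are the martingale differences, is a constant multiple of a generalized shift. Indeed, $\Delta_{R'}b=\Delta_{R'}\Pi\1_R$ gives $\|\Delta_{R'}b\|_\infty\le2^{N(r+1)/2}\|\Pi\|_{L^2\to L^2}$.

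\begin{thm}
\label{t:domHS}
Let $T$ be a generalized big Haar shift of complexity $r$, and let $0<\e<1$. For every compactly supported $f\in L^1(\R^N;\F^d)$, the inclusion \eqref{dom} holds with a family $\cS\subset\cD$ such that, for each $Q\in\cS$, the cubes of $\cS$ strictly inside $Q$ cover a set of measure at most $\e|Q|$. The constant $C$ depends only on $N$, $d$, $\e$, $\|T\|_{L^2\to L^2}$ and $r$. For $r$-separated shifts it does not depend on $r$.
\end{thm}

\subsubsection{The hypotheses of Lemma \ref{l:main} hold with $Q^*=Q$}

Let $m=1$ if $T$ is $r$-separated, and $m=r$ otherwise. Given $P\in\cD$, for all but at most $m$ cubes $R\supsetneq P$ the kernel $K_R(x,y)$ is constant in $x\in P$ for each $y$, and constant in $y\in P$ for each $x$.

In particular, $\|Tb\|_{L^1(\R^N\setminus P)}\le m\|b\|_1$ whenever $b$ vanishes outside $P$ and has mean zero. The classical \cz argument therefore gives the weak type $(1,1)$, with a constant depending only on $N$, $m$ and $\|T\|_{L^2\to L^2}$; see also \cite[Theorem 5.2]{HPTV}.

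Off the diagonal $T$ has the kernel $K=\sum_RK_R$. If exactly one of the points $x$, $y$ lies in $Q\in\cD$, then
\begin{equation}
\label{dsize}
|K(x,y)|\le\sum_{R\supsetneq Q}|R|^{-1}\le|Q|^{-1}.
\end{equation}
So for $x\in Q$ and $z\in P=\wh Q$
\begin{align*}
|U_Qh(x)-U_Ph(z)|&\le\frac1{|Q|}\int_{P\setminus Q}|h|+\sum_{R\supsetneq P}\int_R|K_R(x,y)-K_R(z,y)|\,|h(y)|\dd y\\
&\le(2^N+2m)Mh(z),
\end{align*}
which is \eqref{osc}.

\subsubsection{Proof of Theorem \ref{t:domHS}}

Cover $\supp f$ by finitely many cubes of $\cD$, and replace any two that have a common ancestor by that ancestor. The remaining cubes have disjoint ancestors and can be treated separately. So we may assume that $f$ vanishes outside one cube $Q_0\in\cD$.

Take $\cG$ from Lemma \ref{l:main} with $\theta=1/(1+\e)$. For $Q\in\cG$ the measures of the cubes of $\cG$ contained in $Q$, including $Q$ itself, add up to at most $(1+\e)|Q|$. Let $n$ be the least integer with $2^{-Nn}\le\e$, and let $Q_k$ be the ancestor of $Q_0$ of order $kn$. Then $\cS=\cG\cup\{Q_k:k\ge1\}$ has the required packing property.

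On $Q_0$, \eqref{dom} follows from \eqref{local} and Lemma \ref{l:sep}. On $Q_k\setminus Q_{k-1}$ we have $Tf(x)\in2^{Nn}\lla f\rra_{Q_k}$ a.e., by \eqref{dsize} with $Q=Q_{k-1}$. Outside $\bigcup_kQ_k$ we have $Tf=0$. \hfill\qed

\section{Two elementary facts about \texorpdfstring{$A_2$ and $A_\infty$}{A2 and A-infinity} weights}

Both facts are well known. Here and in the next section, if the cubes belong to a lattice $\cD$, the proofs use only the dyadic characteristics.

\begin{lm}
\label{l:pack}
If $\cS$ is nested and $\eta$-sparse, then for every scalar weight $w$ and every $Q\in\cS$
\[
\sum_{R\in\cS:\,R\subset Q}w(R)\le\eta^{-1}[w]_{A_\infty}w(Q).
\]
\end{lm}

\begin{proof}
We have $w(R)\le\eta^{-1}|E_R|\la w\ra_R\le\eta^{-1}\int_{E_R}M_Qw$, and the sets $E_R$ are disjoint.
\end{proof}

The second fact serves only to deduce the one weight bound from \eqref{main}. It applies to $W^{-1}$ as well, since $[W^{-1}]_{\bA_2}=[W]_{\bA_2}$.

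\begin{lm}
\label{l:A2}
$\Asc{W}\le4[W]_{\bA_2}$.
\end{lm}

\begin{proof}
Fix $e$ and a cube $R$, and let $w=w_e$, $u=\la W\ra_Re$. Then $\la w\ra_R=(e,u)\le w^{1/2}|W^{-1/2}u|$ a.e. Taking square roots, averaging over $R$ and using the Cauchy--Schwarz inequality, we get
\[
\la w\ra_R\le\la w^{1/2}\ra_R\,\bigl|\la W^{-1}\ra_R^{1/2}u\bigr|\le\la w^{1/2}\ra_R\,[W]_{\bA_2}^{1/2}\la w\ra_R^{1/2}.
\]
Thus $M_Qw\le[W]_{\bA_2}(M_Qw^{1/2})^2$, and Doob's inequality $\|M_Qh\|_{L^2(Q)}\le2\|h\|_{L^2(Q)}$ finishes the proof.
\end{proof}

\section{Weighted estimates}

By \eqref{local}, it is enough to estimate
\[
\Lambda_\cS(f,g):=\sum_{Q\in\cS}\frac1{|Q|}\iint_{Q\times Q}\bigl|\bigl(V(y)^{1/2}f(y),W(x)^{1/2}g(x)\bigr)\bigr|\dd x\dd y .
\]
As in \cite{NPTV}, we bound this by a product of two square functions. Below, a term whose denominator vanishes is understood to be zero.

\subsection{An embedding with a different weight on each cube}

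The next lemma takes the place of \cite[Lemmas 5.2 and 5.3]{NPTV}. The second moment bound in its proof is a discrete form of the classical energy inequality for increasing processes.

\begin{lm}
\label{l:embed}
Let $\cS$ be a finite nested $\eta$-sparse family, and let $\sigma_Q$, $Q\in\cS$, be scalar weights with $[\sigma_Q]_{A_\infty}\le A$. Then for $0\le\f\in L^2$
\[
\sum_{Q\in\cS}\frac1{\sigma_Q(Q)}\Bigl(\int_Q\f\,\sigma_Q^{1/2}\Bigr)^2\le\frac{5A}{\eta}\|\f\|_2^2 .
\]
\end{lm}

\begin{proof}
All sums are over cubes of $\cS$. Put $B=A/\eta$ and $n_Q=\sum_{R\subset Q}\1_R$. The cubes containing a point $x$ form a chain, along which $n_Q(x)$ takes the values $1,2,3,\dots$ in turn. Consequently
\begin{equation}
\label{count}
n_Q^2\le2\sum_{R\subset Q}n_R,
\qquad\qquad
\sum_Q\frac{\1_Q}{(B+n_Q)^2}\le\sum_{j\ge1}\frac1{(B+j)^2}\le\frac1B .
\end{equation}

Fix $Q$ and write $\sigma=\sigma_Q$. Lemma \ref{l:pack} says that $\int n_R\sigma\le B\sigma(R)$ for every $R\in\cS$. Using it twice,
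\[
\int n_Q^2\sigma\le2\sum_{R\subset Q}\int n_R\sigma\le2B\sum_{R\subset Q}\sigma(R)\le2B^2\sigma(Q).
\]
Hence $\int_Q(B+n_Q)^2\sigma\le5B^2\sigma(Q)$, and the Cauchy--Schwarz inequality gives
\[
\Bigl(\int_Q\f\,\sigma^{1/2}\Bigr)^2\le5B^2\sigma(Q)\int_Q\frac{\f^2}{(B+n_Q)^2}.
\]
Divide by $\sigma(Q)$, sum over $Q$, and apply the second inequality in \eqref{count}.
\end{proof}

\subsection{The estimate of the sparse form}

We work in the eigenbases of the matrices $\la W\ra_Q$, a device familiar from \cite{TV,BPW}. No matrix has to be inverted, so degenerate weights need no special treatment.

\begin{lm}
\label{l:form}
If $\cS$ is nested and $\eta$-sparse, then
\[
\Lambda_\cS(f,g)\le\frac{5d}{\eta}\Bigl([V,W]_{\bA_2}\Asc{V}\Asc{W}\Bigr)^{1/2}\|f\|_2\|g\|_2 .
\]
\end{lm}

\begin{proof}
By monotone convergence we may assume that $\cS$ is finite. For $Q\in\cS$ let $e_1,\dots,e_d$ be an orthonormal basis with $\la W\ra_Qe_i=\mu_ie_i$, and put $v_{Q,i}=(Ve_i,e_i)$, $w_{Q,i}=(We_i,e_i)$. Then
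\begin{equation}
\label{prod}
\la v_{Q,i}\ra_Q\la w_{Q,i}\ra_Q=\mu_i\bigl|\la V\ra_Q^{1/2}e_i\bigr|^2=\bigl|\la V\ra_Q^{1/2}\la W\ra_Q^{1/2}e_i\bigr|^2\le[V,W]_{\bA_2}.
\end{equation}
Expanding the inner product in this basis, we find
\[
\bigl|\bigl(V(y)^{1/2}f(y),W(x)^{1/2}g(x)\bigr)\bigr|\le\sum_{i=1}^d|f(y)|\,v_{Q,i}(y)^{1/2}\,|g(x)|\,w_{Q,i}(x)^{1/2}.
\]
Together with \eqref{prod} this gives
\[
\Lambda_\cS(f,g)\le[V,W]_{\bA_2}^{1/2}\sum_{i=1}^d\sum_{Q\in\cS}\frac{\int_Q|f|\,v_{Q,i}^{1/2}}{v_{Q,i}(Q)^{1/2}}\cdot\frac{\int_Q|g|\,w_{Q,i}^{1/2}}{w_{Q,i}(Q)^{1/2}} .
\]
For each $i$, apply the Cauchy--Schwarz inequality to the sum over $Q$. Then use Lemma \ref{l:embed} with $\sigma_Q=v_{Q,i}$, $A=\Asc{V}$, and with $\sigma_Q=w_{Q,i}$, $A=\Asc{W}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:CZ} and \ref{t:HS}}

Let $f,g\in L^2(\R^N;\F^d)$ have compact supports. Since $V$ is locally integrable, $V^{1/2}f\in L^1$. By duality and density it suffices to bound
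\[
I:=\int\bigl|\bigl(T(V^{1/2}f)(x),W(x)^{1/2}g(x)\bigr)\bigr|\dd x
\]
by $\|f\|_2\|g\|_2$ times the square root of the right side of \eqref{main}.

Let $T$ be a \cz operator, and let $Q_0$ contain both supports. By Section \ref{s:check} we can apply Lemma \ref{l:main} to $V^{1/2}f$ with $\theta=1/2$. The exceptional set in \eqref{local} does not depend on $e$, so we may take $e=W(x)^{1/2}g(x)$ and integrate in $x$. This gives $I\le C\Lambda_\cS(f,g)$ with $\cS=\{3Q:Q\in\cG\}$. By Lemma \ref{l:three}, $\cS$ is a union of $3^N$ nested $3^{-N}/2$-sparse families. Applying Lemma \ref{l:form} to each of them proves Theorem \ref{t:CZ}.

For a shift or a paraproduct, apply Theorem \ref{t:domHS} to $V^{1/2}f$ with $\e=1/2$. The family $\cS\subset\cD$ is nested, and it is $1/2$-sparse: let $E_Q$ be the part of $Q$ not covered by smaller cubes of $\cS$. Pairing \eqref{dom} with $W(x)^{1/2}g(x)$ gives $I\le C\Lambda_\cS(f,g)$, and Lemma \ref{l:form} with the dyadic characteristics proves Theorem \ref{t:HS}. \hfill\qed

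\section{Concluding remarks}

\begin{enumerate}
\item In the stopping time proofs the exceptional set has to fill a small part of the cube, so that the stopping cubes shrink geometrically. Lemma \ref{l:select} works for any $\theta>0$, and the good sets themselves are the sets $E_Q$. By (i) and (iii) of that lemma they partition $Q_0$ up to a null set.

\item The vector-valued nature of $f$ is used in the proof of Lemma \ref{l:main} only to construct the good sets. After that $e$ is fixed and the argument is scalar. In this form, convex body domination says that a single sparse family serves all the functions $f_e$ of a finite-dimensional subspace of $L^1$.

\item The theorems allow any dependence on $d$, and we have not tried to optimize it. Our domination constant is of order $d^4$, because \eqref{good} is used twice in \eqref{link}. The arguments of \cite{NPTV} and, for bilinear forms, of \cite{LL} give smaller powers of $d$.
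\end{enumerate}

\end{document}
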